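\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{{\sc Lemma}}

\newcommand{\mprod}{\!\times\!}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Dh}{\Diamond_\hh}
\newcommand{\Bh}{\Box_\hh}
\newcommand{\Dv}{\Diamond_\vv}
\newcommand{\Bv}{\Box_\vv}
\newcommand{\Rh}{R_\hh}
\newcommand{\Rv}{R_\vv}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Kf}{\mathbf{K4}}
\newcommand{\Sf}{\mathbf{S4}}
\newcommand{\Klin}{\mathbf{K4.3}}
\newcommand{\Slin}{\mathbf{S4.3}}
\newcommand{\Sfive}{\mathbf{S5}}
\newcommand{\Diff}{\mathbf{Diff}}

\newcommand{\F}{\mathfrak F}
\newcommand{\Pf}{\mathfrak P}
\newcommand{\Tf}{\mathfrak T}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
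\newcommand{\plane}{(\Q,\leq)\mprod(\Q,\leq)}

\newcommand{\src}{\mathit{src}}
\newcommand{\tgt}{\mathit{tgt}}
\newcommand{\init}{\mathit{init}}
\newcommand{\tail}{\mathit{tail}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\orb}{\mathit{orb}}
\newcommand{\col}{\mathit{col}}
\newcommand{\id}{\mathit{id}}
\newcommand{\north}{\mathit{north}}
\newcommand{\south}{\mathit{south}}
\newcommand{\east}{\mathit{east}}
\newcommand{\west}{\mathit{west}}
\newcommand{\tile}{\mathit{tile}}
\newcommand{\del}{\mathit{del}}

\newcommand{\Blank}{\mathrm{Blank}}
\newcommand{\Wire}{\mathrm{Wire}}
\newcommand{\Match}{\mathrm{Match}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Ch}{\mathit{Ch}}

\newcommand{\curvef}{\mathsf{curve}}
\newcommand{\domf}{\mathsf{dom}}
\newcommand{\ranf}{\mathsf{ran}}
\newcommand{\rulerf}{\mathsf{ruler}}
\newcommand{\beforef}{\mathsf{before}}
\newcommand{\lastf}{\mathsf{last}}
\newcommand{\derf}{\mathsf{der}}
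\newcommand{\nextf}{\mathsf{next}}
\newcommand{\mergef}{\mathsf{merge}}

\begin{document}

\title{Products of linear modal logics with no finite\\ and no canonical axiomatisations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the axiomatisation problem for two-dimensional modal product logics with linearly
ordered components. We show that, for every bimodal logic between $\Klin\mprod\Klin$ and
$\Slin\mprod\Slin$, it is undecidable whether a finite frame validates the logic. So none of
these logics is finitely axiomatisable, which settles a long-standing problem. We also show that
every axiomatisation of such a logic contains infinitely many non-canonical formulas, and that its
frames do not form an elementary class. The last two results also hold for all logics between
$\Klin\mprod\K$ and $\Slin\mprod\Sf$. To our knowledge, each of these three phenomena was
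previously known for products of standard modal logics only in dimensions three and higher.
\end{abstract}


\section{Introduction}

\emph{Products of modal logics} \cite{Segerberg73,Shehtman78,GS98} are the logics of Cartesian
products of Kripke frames, with one modality moving along each coordinate; the standard
reference is \cite{gkwz03}. Since they are defined semantically, a basic question about any
of them is how it can be axiomatised. In this paper we consider this question for products with
$\Klin$ and $\Slin$, the logics of strict and of reflexive linear orders.

In dimensions $n\geq 3$ the answers are known to be negative in several strong senses.
Hirsch, Hodkinson and Kurucz \cite{hhk02} proved that every logic $L$ between $\K^n$ and
$\Sfive^n$ has an undecidable \emph{finite frame problem\/}: no algorithm tells whether a given
finite frame is a frame for $L$. In particular, $L$ is not finitely axiomatisable. The frames for
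$L$ do not form an elementary class \cite{hh09,Kurucz10}. Moreover, $\Sfive^n$ is
\emph{barely canonical} \cite{BulianH13}: it is canonical, but each of its axiomatisations has
infinitely many non-canonical axioms. This last phenomenon was discovered by Hodkinson and
Venema \cite{hv05}; see also \cite{gh07,Kikot15}.

Two dimensions have so far looked much tamer. The product of two Horn axiomatisable logics is
axiomatised by adding commutativity and confluence to the axioms of its components \cite{GS98}.
Finite axiomatisability can fail beyond the Horn case: Kurucz and Marcelino \cite{km12} showed
this for the decidable logic $\Klin\mprod\K$, among others. Hampson, Kikot, Kurucz and Marcelino
\cite{hkkm20} proved that $\Diff\mprod\Diff$, the square of the logic of the difference operator,
is not finitely axiomatisable either. But they also gave an infinite Sahlqvist axiomatisation for
it, and so its frames form an elementary class. For the examples of \cite{km12}, no canonical
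axiomatisation has been found.

Even less has been known when both components are linear. The logic $\Slin\mprod\Slin$ is that
of the rational plane with the modalities `somewhere to the east' and `somewhere to the north'.
Both it and $\Klin\mprod\Klin$ are canonical and recursively enumerable by general results
\cite{goldblatt89,GS98,Kurucz10}. Reynolds and Zakharyaschev \cite{rz01} proved them undecidable,
and axiomatised $\Klin\mprod\Klin$ using non-structural, Gabbay-style rules. It has remained open
whether finitely many ordinary axioms suffice. The argument of \cite{km12} needs a branching
second component, and so does not apply. Undecidability of the logic does not answer the question
either, as $\Kf\mprod\Kf$ is undecidable \cite{gkwz05} and finitely axiomatisable.

We show that all the negative phenomena listed above already occur in two dimensions:
\begin{itemize}
\item
Every logic between $\Klin\mprod\Klin$ and $\Slin\mprod\Slin$ has an undecidable finite frame
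problem, and so is not finitely axiomatisable. (In contrast, the finite frame problem of
$\Klin\mprod\Sfive$ is decidable \cite{km12b}.)
\item
Every axiomatisation of such a logic contains infinitely many non-canonical formulas, and the
class of its frames is not elementary.
\item
The statements in the previous item also hold for every logic between $\Klin\mprod\K$ and
$\Slin\mprod\Sf$.
\end{itemize}
So an axiomatisation in the style of \cite{hkkm20} does not exist for any of these logics.
In algebraic terms, the complex algebra of $\plane$ generates a canonical variety that has no
finite and no canonical equational basis, and for which membership of finite algebras is
undecidable.


\section{Our results and proof methods}\label{results}

\subsection{Non-finite axiomatisability}\label{methodfin}

\begin{theorem}\label{t:undec}
Let $L$ be a bimodal logic that contains $\Klin\mprod\Klin$ and has $\plane$ among its frames.
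Then the set of finite frames for $L$ is not recursively enumerable. Thus, $L$ is not finitely
axiomatisable.
\end{theorem}

This applies to $\Klin\mprod\Klin$, $\Klin\mprod\Slin$ and $\Slin\mprod\Slin$. As $(\Q,\leq)$ is
a p-morphic image of $(\Q,<)$, it also applies to the logic of $(\Q,<)\mprod(\Q,<)$.

Theorem~\ref{t:undec} is proved in \S\ref{undec}, with the tools developed in \S\ref{images}
and \S\ref{formulas}. From a finite set $T$ of tiles we compute a formula $\varphi_T$ with the
following properties:
\begin{itemize}
\item[(til1)]
If $\varphi_T$ is satisfiable in a product of two frames for $\Klin$, then $T$ tiles $\Z\times\Z$.
\item[(til2)]
If $T$ tiles $\Z\times\Z$, then $\varphi_T$ is satisfiable in a \emph{finite} p-morphic image of
$\plane$.
\end{itemize}
This suffices. If $\varphi_T$ is satisfiable in a frame for $L$, then
$\neg\varphi_T\notin\Klin\mprod\Klin$, and (til1) applies. So $T$ tiles $\Z\times\Z$ iff
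$\varphi_T$ is satisfiable in some finite frame for $L$. The set of such $T$ is undecidable
\cite{Berger66}, and its complement is recursively enumerable by compactness. So it is not
recursively enumerable, and neither is the set of finite frames for $L$. The same reasoning shows
that it is undecidable whether a finite frame is a p-morphic image of $\plane$.

Tilings were used for representability and finite frame problems in \cite{hh01,hhk02}, and for
satisfiability in products of linear orders in \cite{mr99,rz01}, where increasing curves in the
plane are also used. The difficulty here is the finiteness in (til2): a formula that
steps through an enumeration of the grid makes infinitely many points modally distinguishable.
Instead, we hide the tiling in the \emph{order type} of a coloured linear order, so that the $k$th
tile of a row can only be found by passing $k$ times to the set of points having an immediate
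predecessor. An increasing curve is an isomorphism, and so carries all of this information from
one axis to the other. But the modalities only look east and north, and we place the curves so that
each of them sees just a few others. Then only boundedly many levels of the order are visible to
formulas.

\subsection{No canonical axiomatisations}\label{methodcan}

\begin{theorem}\label{t:lin}
Let $L$ be as in Theorem~\ref{t:undec}.
\begin{itemize}
\item[{\rm (i)}]
Every axiomatisation of $L$ contains infinitely many non-canonical formulas.
\item[{\rm (ii)}]
The class of frames for $L$ is not closed under ultraproducts, and so is not elementary.
\end{itemize}
\end{theorem}

Let $\Tf$ be the tree of all sequences of natural numbers of length at most $2$, with either the
strict or the non-strict prefix order.

\begin{theorem}\label{t:tree}
Let $L$ be a bimodal logic that contains $\Klin\mprod\K$ and has $(\omega,\leq)\mprod\Tf$ among
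its frames. Then {\rm (i)} and {\rm (ii)} of Theorem~\ref{t:lin} hold for $L$.
\end{theorem}

The product of two Kripke complete logics with elementary classes of frames is canonical
\cite{goldblatt89,Kurucz10}. So we obtain:

\begin{corollary}\label{co:barely}
If $L_\hh$ is $\Klin$ or $\Slin$, and $L_\vv$ is any of $\K$, $\mathbf{T}$, $\Kf$, $\Sf$, $\Klin$,
$\Slin$, then $L_\hh\mprod L_\vv$ is barely canonical. In particular, it cannot be axiomatised by
{\rm (}generalised\/{\rm )} Sahlqvist formulas.
\end{corollary}

Theorems~\ref{t:lin} and \ref{t:tree} are proved in \S\ref{nocan}. In both proofs we associate a
frame $\F(G)$ with each graph $G$, in a uniform way, and show the following:
\begin{itemize}
\item[(gr1)]
For every $\varphi\in L$ there is $n$ such that $\varphi$ is valid in $\F(G)$ for all countable
$G$ of chromatic number at least $n$.
\item[(gr2)]
If $K_n$ is the complete graph on $n\geq 2$ vertices, then $\F(K_n)$ is not a frame for $L$.
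\item[(gr3)]
Every homomorphism $G\to H$ of countable graphs that is onto on edges induces a p-morphism from
$\F(G)$ onto $\F(H)$.
\end{itemize}
The passage from such properties to (i) is the method of Hodkinson and Venema \cite{hv05}, and
the passage to (ii) is that of Hirsch and Hodkinson \cite{hh09}. The underlying link between
reflexive points and colourability goes back to Hughes \cite{Hughes90}. Our contribution is the
frames. They are designed so that any product preimage of $\F(G)$ must use a loop of $G$
somewhere, while no point of $\F(G)$ shows where.


\section{Preliminaries and basic definitions}\label{prelim}

\subsection{Graphs}\label{graphs}

A \emph{graph} is a pair $G=(V,E)$, where $E$ is a non-empty, symmetric and irreflexive relation
on $V$, and no vertex is isolated. For $e=(u,v)\in E$, we let $\src(e)=u$ and $\tgt(e)=v$.
The chromatic number of $G$ is denoted by $\chi(G)$. The \emph{inverse limit} of a sequence
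$G_0\leftarrow G_1\leftarrow\cdots$ of graphs and homomorphisms consists of the sequences
$(u_i)$ in which each $u_{i+1}$ is mapped to $u_i$. Two sequences are adjacent if they are
adjacent in every coordinate. Inverse limits of frames are defined likewise.
We use three known results.
\begin{itemize}
\item
If $\chi(G)\geq n$ for a finite $n$, then the same holds for a finite subgraph of $G$
\cite{dBE51}.
\item
There are finite graphs whose girth and chromatic number are both arbitrarily large \cite{Erdos59}.
\item
For all $2\leq n<m<\omega$, there is a sequence $G_0\leftarrow G_1\leftarrow\cdots$ of finite
graphs of chromatic number $m$ and surjective p-morphisms whose inverse limit has chromatic
number $n$ (\cite{hv05}, see also \cite{BulianH13}).
\end{itemize}
Surjective p-morphisms are onto on edges. They also preserve and reflect being an isolated
vertex, so discarding isolated vertices does not affect the last result.

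\subsection{Chains}\label{chains}

A \emph{chain} is a linear order $X$ together with a map $\col$ from $X$ to some set of
\emph{colours\/}. If $c$ is another map defined on $X$, then $(X,c)$ denotes the same order
coloured by $c$. A map defined on colours is also applied to points, through $\col$.
Ordered sums are denoted by $+$ and $\sum$.

The \emph{derivative} $X'$ of $X$ is the subchain of those points that have an immediate
predecessor in $X$. We let $X^{(0)}=X$ and $X^{(k+1)}=(X^{(k)})'$.

The \emph{trace} of $X$ is obtained by collapsing each maximal convex monochrome subset to a
point. We write $X\sim Y$ if $X$ and $Y$ have isomorphic traces. A monotone, colour-preserving
surjection does not change the trace. Hence, if $X_i\sim Y_i$ for all $i$, then
$\sum_iX_i\sim\sum_iY_i$.

Let $I$ be countable and non-empty. A map $c:\Q\to I$ is \emph{dense} if $c^{-1}(i)$ is dense in
$\Q$ for each $i\in I$. The \emph{shuffle} of a family $(X_i)_{i\in I}$ of chains is
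$\sum_{q\in\Q}X_{c(q)}$, for a dense $c$. By the usual back-and-forth argument (see
\cite{Rosenstein82}), for dense $c,c':\Q\to I$,
\begin{equation}\label{baf}
\mbox{every finite partial isomorphism from $(\Q,c)$ to $(\Q,c')$ extends to an isomorphism.}
\end{equation}
In particular, the shuffle is unique up to isomorphism.

\subsection{Bimodal logics and product frames}\label{bimodal}

For the basics of modal logic, see \cite{Blackburnetal01}. Our formulas have modalities
$\Dh,\Bh$ and $\Dv,\Bv$, interpreted by the relations $\Rh$ and $\Rv$ of a frame. All logics are
normal. A set of formulas \emph{axiomatises} the smallest logic containing it; we do not require
the set to be recursive. A formula is \emph{canonical} if it is valid in the canonical frames of
the logic it axiomatises.

The \emph{product} $(A,R)\mprod(B,R')$ has domain $A\times B$, with $(x,y)\Rh(x',y)$ whenever
$xRx'$, and $(x,y)\Rv(x,y')$ whenever $yR'y'$. We call the elements of $A$ \emph{columns\/},
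those of $B$ \emph{rows\/}, and the pairs \emph{cells\/}. The logic $L_\hh\mprod L_\vv$ consists
of the formulas valid in all products of a frame for $L_\hh$ with a frame for $L_\vv$.
Replacing each point of a non-empty countable linear order $A$ by a copy of $\Q$ gives a copy of
$\Q$, and so $(A,\leq)$ is a p-morphic image of $(\Q,\leq)$. Therefore,
\begin{equation}\label{countable}
\mbox{$(A,\leq)\mprod(B,\leq)$ is a p-morphic image of $\plane$, for all such $A$ and $B$.}
\end{equation}

\paragraph{Convention.}
In all the specific formulas that we write down, $\Dh\psi$ and $\Bh\psi$ abbreviate
$\psi\lor\Dh\psi$ and $\psi\land\Bh\psi$. The same goes for $\Dv$ and $\Bv$, except in
\S\ref{onelinear}. This makes no difference for reflexive relations. The reflexive closure of a
rooted frame for $\Klin$ is a total preorder with a least element. So when we analyse a product
frame satisfying one of our formulas, we may assume that its $\Klin$-components are of this kind,
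and that the formula holds at the root.

\medskip
A \emph{split p-morphism} from a frame $\Pf$ onto a frame $\F$ is a pair $(\tau_\hh,\tau_\vv)$ of
surjections such that $\tau_\hh$ is a p-morphism with respect to $\Rh$, and $\tau_\vv$ is a
p-morphism with respect to $\Rv$.

\begin{lemma}\label{l:split}
Let $(\tau_\hh,\tau_\vv)$ be a split p-morphism from $\Pf$ onto $\F$, let $\M$ be a model on $\F$,
and let $\N$ be the model on $\Pf$ given by $\N(p)=\tau_\hh^{-1}[\M(p)]$. Suppose that, for every
$z$ in $\Pf$, the points $\tau_\hh(z)$ and $\tau_\vv(z)$ satisfy the same subformulas of
$\varphi$ in $\M$. Then $\N,z\models\varphi$ iff $\M,\tau_\hh(z)\models\varphi$.
In particular, if $\varphi$ is valid in $\Pf$, then it is true everywhere in $\M$.
\end{lemma}

\begin{proof}
We show by induction on subformulas $\psi$ that $\psi$ has the same truth value at $z$,
$\tau_\hh(z)$ and $\tau_\vv(z)$. By assumption, it is enough to compare $z$ with one of the other
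two points. We use $\tau_\vv(z)$ when $\psi$ begins with a vertical modality, and $\tau_\hh(z)$
otherwise.
\end{proof}


\section{P-morphic images of products of linear orders}\label{images}

In this section we first define the chains in which information is hidden. Then we show how to
obtain small frames from products of sums of these chains.

\subsection{Chains built from words}\label{molecules}

Let $\Sigma$ be a countable set of \emph{letters\/}, and let $\#\notin\Sigma$ be a further colour,
the \emph{separator\/}. Maps defined on letters are extended by $\#\mapsto\#$.
For a non-empty word $w$, let $\init(w)$ and $\tail(w)$ be $w$ without its
last and its first letter, respectively. For the empty word, let $\tail(\varepsilon)=\varepsilon$.
Let $S$ be a set of finite words over $\Sigma$ that has words of every length and is closed under
$\init$ and $\tail$. We write $S_k=\{u\in S:|u|\leq k\}$, for $k\leq\omega$.

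We define chains $M(w)$, for $w\in S$, and $U_k$, for $k\leq\omega$, by recursion:
\begin{align*}
M(\varepsilon) & = \#\qquad\mbox{(one point)},\\
M(a) & = \#\,a\qquad\mbox{(two points), for a letter $a$},\\
M(w) & = M(\init(w))+U_{|w|-2}+M(\tail(w)),\qquad\mbox{if $|w|\geq 2$},\\
U_k & = \mbox{the shuffle of $\bigl(M(u)\bigr)_{u\in S_k}$}.
\end{align*}
So in $M(ab)$ there are only separators between $a$ and $b$. In $M(abc)$ there are densely many
letters between $M(ab)$ and $M(bc)$, but no two of them are neighbours, and so on.

For $n<\omega$, a \emph{chain of height $n$ over} $S$ is a chain $U_n+M(w)+U_n$, where $w\in S$
and $|w|=n+1$. Its middle term, and the word $w$, are called \emph{central\/}.
The \emph{chain of height $\omega$ over} $S$ is $U_\omega$.

Let $W$ be one of these chains. The \emph{parts} of $W$ are its central term, if there is one, and
the summands of the one or two shuffles displayed in its definition. For $|w|\geq 2$, the parts of
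$M(w)$ are the summands of its middle shuffle and the two \emph{outer parts} $M(\init(w))$ and
$M(\tail(w))$. For $|w|\leq 1$, $M(w)$ has no parts. The \emph{molecules} of $W$ are its parts,
their parts, and so on. Each molecule is a copy of some $M(u)$, and we call $u$ its \emph{word\/}.
For $1\leq k<\omega$, a $k$-\emph{piece} is a molecule that is maximal among those with words in
$S_k$.

\begin{lemma}\label{l:pieces}
Let $W$ have height $n$. For $1\leq k<\omega$, the $k$-pieces partition $W$ into convex sets, and
the following hold:
\begin{itemize}
\item[{\rm (i)}]
If $k\leq n$ and $u\in S_k$, then there are $k$-pieces with word $u$ both before and after any
point of $W$.
\item[{\rm (ii)}]
If $2\leq k\leq n+1$ and $u\in S_{k-1}$, then between any two distinct $k$-pieces there is a
$(k-1)$-piece with word $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Molecules are convex, and any two are nested or disjoint. Words get shorter when we pass to parts,
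so each point lies in a molecule with word in $S_1$. This gives the partition. For (i), take parts
of $W$. For (ii), let $N$ be the least molecule containing both $k$-pieces, or $W$ if there is no
such molecule. In the former case, the word of $N$ has length at least $k+1$. In both cases, the
two $k$-pieces lie in different parts of $N$. Between these parts there is an open interval of
summands of some $U_j$ with $j\geq k-1$. One of the summands has word $u$, and being a part of $N$,
it is a $(k-1)$-piece.
\end{proof}

Let $W^\circ$ be the subchain of the points of $W$ that are coloured by letters. Any two of them
have a separator between them. Define a colouring $\partial$ of $W$ by taking
$\partial(x)=\col(x)$ if $x\in(W^\circ)'$, and $\partial(x)=\#$ otherwise.

\begin{lemma}\label{l:ops}
Let $W$ have height $n\geq 1$ over $S$.
\begin{itemize}
\item[{\rm (i)}]
If $f$ maps letters to letters, then $(W,f)$ is a chain of height $n$ over $f[S]$. If $W$ has
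central word $w$, then $(W,f)$ has central word $f(w)$.
\item[{\rm (ii)}]
Two points are adjacent in $W^\circ$ iff they are the two lettered points of a molecule whose word
has length $2$.
\item[{\rm (iii)}]
If $\tail[S]=S$, then $(W,\partial)\sim W_1$ for some chain $W_1$ of height $n-1$ over $S$, where
$\omega-1=\omega$. Moreover, $(W^\circ)'\cong W_1^\circ$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): If $c:\Q\to S_k$ is dense, then so is $f\circ c:\Q\to f[S]_k$. So by induction on $|u|$,
recolouring $M(u)$ by $f$ gives the chain $M(f(u))$ defined from $f[S]$, and the claim follows.

(ii): The chain $M(ab)=\#a+U_0+\#b$ has exactly two lettered points, and all other $2$-pieces have
at most one. Points in different $2$-pieces have a letter between them by
Lemma~\ref{l:pieces}~(ii).

(iii): By (ii), $\partial$ keeps just the second letter of each molecule with word of length $2$.
Let $\partial M(u)$ and $\partial U_k$ be the results of doing this in $M(u)$ and $U_k$. We claim
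that
\[
\partial M(u)\sim M(\tail(u)),\qquad\mbox{and}\qquad \partial U_k\sim U_{k-1}\ \mbox{ for $k\geq 1$}.
\]
The second statement follows from the first for $u\in S_k$, since $\tail\circ c:\Q\to S_{k-1}$ is
dense whenever $c:\Q\to S_k$ is. We prove the first by induction on $|u|$. If $|u|\leq 1$, then
$\partial M(u)\sim\#$. Also, $\partial M(ab)=\#\#+U_0+\#b\sim M(b)$. If $|u|\geq 3$ and
$v=\tail(u)$, then $\tail(\init(u))=\init(v)$, and so
\[
\partial M(u)\sim M(\init(v))+U_{|v|-2}+M(\tail(v))=M(v).
\]
The claim gives $(W,\partial)\sim W_1$. In both of these chains any two lettered points have a
separator between them, so passing to the trace does not change the lettered subchain. Hence
$(W^\circ)'\cong W_1^\circ$.
\end{proof}

Let $N$ be a molecule or $W$ itself, and let $\bar x$ be a tuple of one or two points of $N$. The
\emph{type of $\bar x$ in} $N$ is the isomorphism type of $(N,\bar x)$, where isomorphisms must
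respect the order, the colours, and the molecules with their words. If $\bar x$ lies in one
$k$-piece, then $\tp_k(\bar x)$ denotes its type in this $k$-piece.

\begin{lemma}\label{l:types}
Let $N$ be a chain of finite height, or a molecule with word of length at least $2$; so $N$ is
defined as a sum of three terms. Given $N$, the type of $\bar x$ in $N$ is determined by
\begin{itemize}
\item which of the three terms contains each entry of $\bar x$,
\item the relative position {\rm (}$<$, $=$ or $>${\rm )} of the parts of $N$ containing the
entries, and
\item for each of these parts, the type in it of the entries it contains.
\end{itemize}
If $\Sigma$ is finite, then there are finitely many types in $N$, and each $\tp_k$ has finitely
many values.
\end{lemma}

\begin{proof}
Suppose two tuples agree on the listed data. By \eqref{baf}, there is an order- and word-preserving
permutation of the parts of $N$ that respects the three terms, and takes the parts containing the
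first tuple to those containing the second. Combine it with the given isomorphisms on these parts,
and with arbitrary isomorphisms on the others. Finiteness follows by induction on the length of
words.
\end{proof}


\subsection{Panels and boards}\label{boards}

We will have to compare several chains at the same time. So in this subsection we assume that a
non-empty set of \emph{instances} is given. Each instance consists of a chain $W$ of height at
least $5$, possibly with some further data. The set $S$ is the same in all instances, and each map
considered below is defined in every instance. We say that $f$ \emph{determines} $g$ if there is
a single function $h$ such that $g=h\circ f$ in all instances. For example, $\tp_{k+1}(x)$
determines $\tp_k(x)$, and $\tp_2(x)$ determines $\col(x)$ and $\partial(x)$.

A map $c$ on $W$ is \emph{stable} if it has the same range in all instances and $c(x)$ determines
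$\{c(x'):x'\geq x\}$. By Lemma~\ref{l:pieces}~(i), if $\tp_5(x)$ determines $c(x)$, then $c$ is
stable and takes all its values on every non-empty final segment of $W$. We write $*$ for a
constant map.

A \emph{panel} is a pair $\pi=(\pi_\hh,\pi_\vv)$ of maps on $W\times W$ such that
\begin{itemize}
\item $\pi_\hh$ and $\pi_\vv$ have the same range, and it does not depend on the instance,
\item $\pi_\hh(x,y)$ determines $\{\pi_\hh(x',y):x'\geq x\}$, and
\item $\pi_\vv(x,y)$ determines $\{\pi_\vv(x,y'):y'\geq y\}$.
\end{itemize}
The \emph{row profile of} $y$ is $\{\pi_\hh(x,y):x\in W\}$, and the \emph{column profile of} $x$
is $\{\pi_\vv(x,y):y\in W\}$. We use three kinds of panels. In the first two, $\pi_\hh=\pi_\vv$.

\smallskip\noindent
\emph{Blank panels.} For stable $c$ and $r$, $\Blank(c,r)$ takes $(x,y)$ to $(c(x),r(y))$.

\smallskip\noindent
\emph{Wires.} For $k=3,4,5$, $\Wire_k$ takes $(x,y)$ to
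\[
\left\{
\begin{array}{ll}
\tp_k(x,y), & \mbox{if $x$ and $y$ are in the same $k$-piece},\\[2pt]
(<,\tp_{k-1}(x),\tp_k(y)), & \mbox{if they are not, and $x<y$},\\[2pt]
(>,\tp_k(x),\tp_{k-1}(y)), & \mbox{if they are not, and $x>y$}.
\end{array}
\right.
\]

\noindent
\emph{Matches.} Let $\mu$ and $\nu$ be maps on $W$ that are determined by $\tp_2$ and have the same
range $C$. Suppose each instance supplies monotone surjections $f,g$ from $W$ onto one linear order
without endpoints. Then $\Match(\mu,\nu)$ is given by
\[
\begin{array}{c|ccc}
 & f(x)<g(y) & f(x)=g(y) & f(x)>g(y)\\ \hline
\pi_\hh(x,y) & (<,\nu(y)) & (=,\nu(y)) & (>,\mu(x))\\
\pi_\vv(x,y) & (<,\nu(y)) & (=,\mu(x)) & (>,\mu(x))
\end{array}
\]

\begin{lemma}\label{l:panels}
These are panels, and the following hold:
\begin{itemize}
\item[{\rm (i)}]
In $\Blank(c,r)$, column profiles are determined by $c$, and row profiles by $r$.
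\item[{\rm (ii)}]
In $\Wire_k$, both kinds of profiles are determined by $\tp_k$. The value at $(x,y)$ determines
$\tp_{k-1}(x)$, $\tp_{k-1}(y)$, and whether $x=y$.
\item[{\rm (iii)}]
In $\Match(\mu,\nu)$, column profiles are determined by $\mu$, and row profiles by $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) is immediate from stability. In (ii) and (iii) we consider rows; columns are symmetric.

(ii): The last statement is clear, and the range depends only on $S$ by Lemma~\ref{l:pieces}~(i).
Let $P$ be the $k$-piece of $y$, and consider the sets
\begin{align*}
H_< & =\{(<,t,\tp_k(y)) : t=\tp_{k-1}(x')\mbox{ for some $x'\in W$}\},\\
H_= & =\{\tp_k(x',y):x'\in P\},\\
H_> & =\{(>,t,\tp_{k-1}(y)) : t=\tp_k(x')\mbox{ for some $x'\in W$}\}.
\end{align*}
All three are determined by $\tp_k(y)$, and $H_>$ is already determined by $\tp_{k-1}(y)$.
Let $H$ be the set of values at the cells $(x',y)$ with $x'\geq x$. There are three cases.
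\begin{itemize}
\item If $x$ is after $P$, then $H=H_>$ by Lemma~\ref{l:pieces}~(i).
\item If $x\in P$, then $H=\{\tp_k(x',y):x'\in P,\ x'\geq x\}\cup H_>$.
\item If $x$ is before $P$, then $H=H_<\cup H_=\cup H_>$, using Lemma~\ref{l:pieces}~(ii) as well.
\end{itemize}
In each case, the value at $(x,y)$ determines $H$. As there are points before $P$, the row profile
of $y$ is $H_<\cup H_=\cup H_>$.

(iii): Row $y$ consists of three consecutive non-empty intervals. The value of $\pi_\hh$ is
$(<,\nu(y))$ on the first, and $(=,\nu(y))$ on the second. On every non-empty final segment of the
third, the set of values is $\{>\}\times C$. The claims follow, the range being $\{<,=,>\}\times C$.
\end{proof}

Let $I$ and $J$ be finite linear orders. A \emph{board} is an array $(\pi^{ij})_{i\in I,j\in J}$
of panels such that
\begin{itemize}
\item[(b1)] if $i<i'$, then $\pi^{ij}_\hh(x,y)$ determines the row profile of $y$ in $\pi^{i'j}$;
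\item[(b2)] if $j<j'$, then $\pi^{ij}_\vv(x,y)$ determines the column profile of $x$ in $\pi^{ij'}$.
\end{itemize}
Each instance gives a product frame $\Pf=(I\times W,\leq)\mprod(J\times W,\leq)$, where both
components are ordered lexicographically. For a cell $z=((i,x),(j,y))$, we let
\[
\tau_\hh(z)=\bigl(i,j,\pi^{ij}_\hh(x,y)\bigr)\qquad\mbox{and}\qquad
\tau_\vv(z)=\bigl(i,j,\pi^{ij}_\vv(x,y)\bigr).
\]
We say that $z$ and these triples are \emph{in position} $(i,j)$. The \emph{frame of the board}
has the common range of these maps as its domain. We let $a\Rh b$ in it iff, in some instance,
there are cells $z\Rh z'$ with $\tau_\hh(z)=a$ and $\tau_\hh(z')=b$. The relation $\Rv$ is defined
likewise, using $\tau_\vv$.

\begin{lemma}\label{l:board}
In every instance, $(\tau_\hh,\tau_\vv)$ is a split p-morphism from $\Pf$ onto the frame of the
board. Both relations of this frame are reflexive.
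\end{lemma}

\begin{proof}
By (b1) and the definition of a panel, $\tau_\hh(z)$ determines $\{\tau_\hh(z'):z\Rh z'\}$. So this
set consists of exactly the $\Rh$-successors of $\tau_\hh(z)$. The vertical case is symmetric.
\end{proof}


\section{Formulas describing chains}\label{formulas}

In this section we fix a model on $(A,\leq)\mprod(B,\leq)$, where the components are total
preorders with least elements $x_0$ and $y_0$. We write $x<x'$ if $x'\not\leq x$, and say that a
formula \emph{holds} if it is true at $(x_0,y_0)$. Formulas cannot stop a point of an intended
model from being stretched to an interval. We use separators to recover the points, much as
alternating colours are used in \cite{Spaan93,gkwz05}.

\subsection{Curves}

Let $C$ be a finite set of colours containing $\#$, and let $d=(d^c)_{c\in C}$ be a tuple of
propositional variables. For $P\subseteq C$ we write $d^P$ for $\bigvee_{c\in P}d^c$, and we write
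$d^\bullet$ for $d^{C-\{\#\}}$. We call $d$ a \emph{curve} if the following formula holds:
\[
\curvef(d):\qquad \bigwedge_{c\neq c'}\Bh\Bv\neg(\Dh d^c\land\Dv d^{c'}).
\]
Suppose that $d^c$ is true at $(x,y)$ and $d^{c'}$ is true at $(x',y')$, where $c\ne c'$. The
formula excludes that $x'\leq x$ and $y\leq y'$, and also that $x\leq x'$ and $y'\leq y$. So it
says that, for all such cells,
\begin{equation}\label{increasing}
\mbox{either $x<x'$ and $y<y'$, \ or $x'<x$ and $y'<y$.}
\end{equation}

Let $d$ be a curve. A column or row \emph{has colour} $c$ if $d^c$ is true somewhere in it. By
\eqref{increasing}, it has at most one colour, and differently coloured columns (or rows) are
strictly comparable. We call it \emph{lettered} if it has a colour other than $\#$.
Two lettered columns are in the same \emph{block} if no column of colour $\#$ lies between them.
The blocks are linearly ordered. Blocks of rows are defined in the same way.

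If $d^\bullet$ is true at $(x,y)$ and $(x',y')$, then by \eqref{increasing} there is a
$\#$-column $s$ with $x<s<x'$ iff there is a $\#$-row $s'$ with $y<s'<y'$. So $d$ induces an order
isomorphism between the blocks of columns and the blocks of rows, and corresponding blocks contain
the same colours. We identify corresponding blocks, and write $[x]$ and $[y]$ for the blocks of $x$
and $y$. We call $d$ \emph{pure} if each block is monochrome. In this case the blocks form a chain
$\Ch(d)$, with colours from $C-\{\#\}$.

Let $e=(e^b)_{b\in D}$ be another tuple, and let $f:C\to D$ be such that $f(\#)=\#$. We define
\begin{align*}
\domf(d,f,e):\qquad & \Bh\bigwedge_{b\in D}\bigl(\Dv e^{b}\leftrightarrow\Dv d^{f^{-1}(b)}\bigr),\\
\ranf(d,f,e):\qquad & \Bv\bigwedge_{b\in D}\bigl(\Dh e^{b}\leftrightarrow\Dh d^{f^{-1}(b)}\bigr).
\end{align*}

\begin{lemma}\label{l:link}
Suppose $d$ is a pure curve, $e$ is a curve, and $\domf(d,f,e)$ or $\ranf(d,f,e)$ holds. Then $e$
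is pure. Up to isomorphism, $\Ch(e)$ is obtained by recolouring $\Ch(d)$ by $f$ and deleting the
points whose new colour is $\#$.
\end{lemma}

\begin{proof}
The formula $\domf(d,f,e)$ says that the same columns are coloured by $d$ and by $e$, and that the
$e$-colours are the $f$-images of the $d$-colours. As $d$ is pure, each of its blocks either turns
into $\#$ entirely or gets a single letter. Separators remain separators. So the blocks of $e$ are
precisely the blocks of $d$ of the latter kind. The case of rows is symmetric.
\end{proof}

\subsection{Derivatives}

Given $d$, take fresh variables $q^c$, for $c\in C$, and use $q^P$ and $q^\bullet$ as above.
For $P,Q\subseteq C-\{\#\}$, we define
\begin{align*}
\beforef:\qquad & \Dh(q^{\#}\land\Dh d^\bullet),\\
\rulerf(d):\qquad & \Bh\bigwedge_{c\in C}\bigl((\Dv d^c\to\Bv q^c)\land(\Dv q^c\to\Dv d^c)\bigr)\\
 & \qquad\land\ \Bh\Bv(q^\bullet\land\Dh d^\bullet\to d^\bullet\lor\beforef),\\
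\lastf_P:\qquad & q^P\land\beforef\land\neg\Dh\bigl(q^{\#}\land\Dh(q^P\land\beforef)\bigr),\\
\derf(d,P,Q):\qquad & \Bv\bigl(\Dh d^Q\leftrightarrow\Dh d^P\land\Dh\lastf_P\bigr).
\end{align*}
By a $P$-\emph{block} we mean a block whose colour is in $P$.

\begin{lemma}\label{l:ruler}
Suppose $d$ is a curve and $\rulerf(d)$ holds.
\begin{itemize}
\item[{\rm (i)}]
For lettered $x$, $\beforef$ is true at $(x,y)$ iff $y$ is lettered and $[x]<[y]$.
\item[{\rm (ii)}]
$d$ is pure.
\item[{\rm (iii)}]
$\lastf_P$ is true at $(x,y)$ iff $x$ and $y$ are lettered and $[x]$ is the greatest $P$-block
strictly below $[y]$.
\item[{\rm (iv)}]
$\derf(d,P,Q)$ holds iff the $Q$-blocks form the derivative of the chain of $P$-blocks.
\end{itemize}
\end{lemma}

\begin{proof}
By the first conjunct of $\rulerf(d)$, $q^c$ is true at $(x,y)$ iff column $x$ has colour $c$.
So $\beforef$ is true at $(x,y)$ iff there are $s$ and $x'$ such that $x\leq s\leq x'$, $s$ has
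colour $\#$, and $d^\bullet$ is true at $(x',y)$. This gives (i).

For (ii), let $x\leq x'$ be in the same block, and let $d^\bullet$ be true at $(x',y)$. By (i),
$\beforef$ is false at $(x,y)$. So $d^\bullet$ is true there by the second conjunct. Thus, both $x$
and $x'$ have the colour of row $y$.

By (i), the last conjunct of $\lastf_P$ says that no $P$-block lies strictly between $[x]$ and
$[y]$. This gives (iii), and (iv) follows from (iii).
\end{proof}


\section{Non-finite axiomatisability}\label{undec}

In this section we prove Theorem~\ref{t:undec}, by establishing (til1) and (til2) of
\S\ref{methodfin}. Let $T$ be a finite set of tiles, each $t\in T$ having four side colours
$\north(t)$, $\south(t)$, $\east(t)$ and $\west(t)$, all different from $\#$. A \emph{tiling} of a
subset of $\Z\times\Z$ assigns tiles $t_{m,n}$ to its points so that
$\east(t_{m,n})=\west(t_{m+1,n})$ and $\north(t_{m,n})=\south(t_{m,n+1})$ whenever both sides are
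defined.

\subsection{The formula $\varphi_T$}

Let $P=T\times\{0,1\}$. We define $\tile(t,i)=t$, $\del(t,1)=t$ and $\del(t,0)=\#$, and let
$(t,i)$ have the side colours of $t$. We use seven tuples of variables:
\begin{itemize}
\item $d_{11}$, $d_{12}$, $d_{13}$, $d_{21}$ and $d_{31}$, with colours $P\cup\{\#\}$;
\item $d_{22}$, whose colours are $\#$ and the side colours of the tiles;
\item $d_{33}$, with colours $T\cup\{\#\}$.
\end{itemize}
Let $\varphi_T$ be the conjunction of $\curvef(d)$, for each of these tuples $d$, and of the
following formulas, where $q^c$ and $\lastf_P$ refer to $d_{11}$:
\begin{align}
\label{f1}
& \domf(d_{11},\id,d_{12})\land\domf(d_{11},\id,d_{13})\land
  \ranf(d_{11},\id,d_{21})\land\ranf(d_{11},\id,d_{31}),\\
\label{f2}
& \domf(d_{21},\north,d_{22})\land\ranf(d_{12},\south,d_{22}),\\
\label{f3}
& \domf(d_{31},\del,d_{33})\land\ranf(d_{13},\tile,d_{33}),\\
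\label{f4}
& \Dh\Dv d_{11}^\bullet\land\rulerf(d_{11})\land\derf(d_{11},P,T\times\{1\}),\\
\label{f5}
& \bigwedge_{\substack{c,c'\in P\\ \east(c)\neq\west(c')}}
  \Bh\Bv\neg\bigl(\lastf_P\land q^c\land\Dh d_{11}^{c'}\bigr).
\end{align}

\begin{lemma}\label{l:sound}
If $\varphi_T$ is satisfiable in a product of two frames for $\Klin$, then $T$ tiles $\Z\times\Z$.
\end{lemma}

\begin{proof}
We may assume that we are in the setting of \S\ref{formulas}. By \eqref{f4} and
Lemma~\ref{l:ruler}, $d_{11}$ is pure, the chain $X=(\Ch(d_{11}),\tile)$ is non-empty, and $X'$
consists of the $(T\times\{1\})$-blocks. By \eqref{f5},
\begin{equation}\label{horiz}
\mbox{$\east(x)=\west(y)$ whenever $x$ is the immediate predecessor of $y$ in $X$.}
\end{equation}
Now we apply Lemma~\ref{l:link}. The five curves in \eqref{f1} are pure and have isomorphic chains.
So \eqref{f2} and \eqref{f3} give
\[
(X,\north)\cong\Ch(d_{22})\cong(X,\south)\qquad\mbox{and}\qquad X'\cong\Ch(d_{33})\cong X.
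\]
By the former, there is an order automorphism $\alpha$ of $X$ with $\north(x)=\south(\alpha(x))$
for all $x$. By the latter, every $X^{(k)}$ is isomorphic to $X$, and so is non-empty and
has property \eqref{horiz}.

Given $n$, take some $x_n\in X^{(n)}$. For $k=n-1,\dots,0$, let $x_k$ be the immediate predecessor
of $x_{k+1}$ in $X^{(k)}$. As $X^{(k)}$ is defined from the order alone, $\alpha$ maps it onto
itself. So $\alpha^j(x_k)$ is the immediate predecessor of $\alpha^j(x_{k+1})$ in $X^{(k)}$, for
all $j\in\Z$. Therefore $(k,j)\mapsto\col(\alpha^j(x_k))$ is a tiling of
$\{0,\dots,n\}\times\Z$. As $n$ was arbitrary, $T$ tiles $\Z\times\Z$ by compactness.
\end{proof}

\subsection{A finite frame satisfying $\varphi_T$}

\begin{lemma}\label{l:complete}
If $T$ tiles $\Z\times\Z$, then $\varphi_T$ is satisfiable in a finite p-morphic image of $\plane$.
\end{lemma}

\begin{proof}
Fix a tiling of $\Z\times\Z$. Let $S$ be the set of words over $T$ that occur as finite segments of
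its rows, including $\varepsilon$. Then $\tail[S]=S$ and $\north[S]=\south[S]$. Let $W$ be the
chain of height $\omega$ over $S$. By Lemma~\ref{l:ops},
\begin{equation}\label{twotraces}
(W,\north)\sim(W,\south)\qquad\mbox{and}\qquad(W,\partial)\sim(W,\col).
\end{equation}
We take a single instance with this $W$, and the array of panels in Table~\ref{tab:tiling}.
In each $\Match(\mu,\nu)$, we let $f$ and $g$ be the maps of $(W,\mu)$ and $(W,\nu)$ onto their
common trace, given by \eqref{twotraces}. This trace has no endpoints by
Lemma~\ref{l:pieces}~(i). As $f(x)=g(y)$ implies $\mu(x)=\nu(y)$, we have $\pi_\hh=\pi_\vv$ in all
panels.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|}
\cline{2-5}
3 & \Blank(*,\tp_5) & \Wire_3 & \Blank(*,\tp_2) & \Match(\partial,\col)\\ \cline{2-5}
2 & \Blank(*,\tp_5) & \Wire_4 & \Match(\north,\south) & \Blank(\tp_2,*)\\ \cline{2-5}
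1 & \Blank(*,\tp_5) & \Wire_5 & \Wire_4 & \Wire_3\\ \cline{2-5}
0 & \Blank(*,*) & \Blank(\tp_5,*) & \Blank(\tp_5,*) & \Blank(\tp_5,*)\\ \cline{2-5}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{0} & \multicolumn{1}{c}{1} &
\multicolumn{1}{c}{2} & \multicolumn{1}{c}{3}
\end{array}
\]
\caption{The board for a tiling, with $I$ drawn horizontally and $J$ vertically.}\label{tab:tiling}
\end{table}

This array is a board by Lemma~\ref{l:panels}. Indeed, consider (b1). For $j=0$, all row profiles
are constant. For $j>0$, the panel in position $(0,j)$ determines $\tp_5(y)$, and so all row
profiles. Each $\Wire_k$ determines $\tp_{k-1}(y)$, and this determines the row profiles in all
panels to its right. The panel in position $(2,3)$ determines $\col(y)$. Finally, the only panel to
the right of a match is $\Blank(\tp_2,*)$, whose row profile is constant. Condition (b2) is
symmetric.

The frame $\F$ of the board is finite by Lemma~\ref{l:types}. By Lemma~\ref{l:board},
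$\tau=\tau_\hh=\tau_\vv$ is a p-morphism from $\Pf$ onto $\F$. So $\F$ is a p-morphic image of
$\plane$ by \eqref{countable}.

Let $\gamma(x)=(\col(x),1)$ for $x\in(W^\circ)'$, let $\gamma(x)=(\col(x),0)$ for the other
$x\in W^\circ$, and let $\gamma(x)=\#$ elsewhere. We define a model on $\Pf$ as follows:
\begin{itemize}
\item If there is a wire in position $(i,j)$, then $d_{ij}^c$ is true at the cells
$((i,x),(j,x))$ with $\gamma(x)=c$.
\item If there is a match in position $(i,j)$, then $d_{ij}^c$ is true at the cells $z$ with
$\tau(z)=(i,j,(=,c))$.
\item $q^c$ is true throughout the columns $(1,x)$ with $\gamma(x)=c$.
\end{itemize}
Every wire, and every panel with $i=1$, determines $\tp_2(x)$ and so $\gamma(x)$. Wires also
determine whether $x=y$. So the truth of a variable at $z$ depends only on $\tau(z)$, and $\tau$ is
a p-morphism onto a model on $\F$.

It remains to check $\varphi_T$ at a cell in position $(0,0)$. Each $d_{ij}$ satisfies
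\eqref{increasing}. Formulas \eqref{f1}--\eqref{f3} hold because $\del\circ\gamma=\partial$ and
$\tile\circ\gamma=\col$. Any two lettered points of $W$ have a separator between them, so
$\rulerf(d_{11})$ holds and $\Ch(d_{11})\cong(W^\circ,\gamma)$. Hence \eqref{f4} holds by
Lemma~\ref{l:ruler}. By Lemma~\ref{l:ops}~(ii), the colours of two adjacent points of $W^\circ$
form a word in $S$, and this gives \eqref{f5}.
\end{proof}

This completes the proof of Theorem~\ref{t:undec}.


\section{No canonical axiomatisations}\label{nocan}

In this section we prove Theorems~\ref{t:lin} and \ref{t:tree}. In \S\ref{schemes} we justify the
pattern of \S\ref{methodcan}. The two families of frames are constructed in \S\ref{twolinear} and
\S\ref{onelinear}.

\subsection{From graphs to logics}\label{schemes}

We view a graph as a two-sorted structure with functions $\src,\tgt:E\to V$. A first-order formula
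is \emph{positive existential} if it is built from equations, $\top$ and $\bot$ using $\land$,
$\lor$ and $\exists$. A \emph{scheme} consists of a finite set of \emph{shapes\/}, and of positive
existential formulas $\delta_\sigma(\bar x)$, $\rho^\hh_{\sigma\sigma'}(\bar x,\bar x')$ and
$\rho^\vv_{\sigma\sigma'}(\bar x,\bar x')$ for all shapes $\sigma,\sigma'$. Here the length
(possibly $0$) and the sorts of $\bar x$ depend on $\sigma$, and those of $\bar x'$ on $\sigma'$.
For each graph $G$, the scheme defines a frame $\F(G)$. Its points are the pairs $(\sigma,\bar a)$
with $G\models\delta_\sigma(\bar a)$, and for $i=\hh,\vv$,
\[
(\sigma,\bar a)R_i(\sigma',\bar a')\qquad\mbox{iff}\qquad G\models\rho^i_{\sigma\sigma'}(\bar a,\bar a').
\]
A homomorphism $f:G\to H$ \emph{induces} the map $(\sigma,\bar a)\mapsto(\sigma,f(\bar a))$ from
$\F(G)$ to $\F(H)$.

\begin{lemma}\label{l:criterion}
If a logic $L$ and a scheme satisfy {\rm (gr1)--(gr3)}, then {\rm (i)} and {\rm (ii)} of
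Theorem~\ref{t:lin} hold for $L$.
\end{lemma}

\begin{proof}
First, (gr1) and (gr3) extend to uncountable graphs. Indeed, a model on $\F(G)$ can be coded by
relations on $G$, one for each variable and shape. That it refutes $\varphi$ is then a first-order
statement. So a counterexample to (gr1) passes to a countable elementary substructure, which we
choose to contain a finite subgraph of chromatic number at least $n$. Similarly, a counterexample
$f:G\to H$ to (gr3) passes to a countable elementary substructure of $(G,H,f)$.

If $\chi(G)=n<\omega$, then an $n$-colouring is a homomorphism $G\to K_n$. It is onto on edges, as
otherwise two colours could be merged. So
\begin{equation}\label{ontoKn}
\mbox{if $\chi(G)=n$, then $\F(K_n)$ is a p-morphic image of $\F(G)$.}
\end{equation}

(i): Suppose that $L$ is axiomatised by a set $\Gamma$ of canonical formulas and finitely many
further formulas, whose conjunction is $\varphi$. Take $n\geq 2$ for $\varphi$ as in (gr1). By
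(gr2), some $\psi\in L$ is not valid in $\F(K_n)$. This $\psi$ is derivable from $\varphi$ and a
finite $\Gamma_0\subseteq\Gamma$. By (gr1), there is $m>n$ such that $\F(G)$ is a frame for
$\Gamma_0$ whenever $\chi(G)\geq m$. Take a sequence $G_0\leftarrow G_1\leftarrow\cdots$ for $n$
and $m$ as in \S\ref{graphs}, and let $G$ be its inverse limit.

By (gr3), we obtain a sequence $\F(G_0)\leftarrow\F(G_1)\leftarrow\cdots$ of finite frames for
$\Gamma_0$ and surjective p-morphisms. By K\"onig's lemma, a positive existential formula holds of
a tuple in $G$ iff it holds of all its projections. So the inverse limit of these frames is
$\F(G)$. Their complex algebras form an increasing chain, whose union $\mathfrak A$ validates
$\Gamma_0$. An ultrafilter of $\mathfrak A$ amounts to a compatible choice of one point in each
$\F(G_i)$, and two ultrafilters are related iff the chosen points are related for every $i$.
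So the ultrafilter frame of $\mathfrak A$ is isomorphic to $\F(G)$ (cf.\ \cite{Goldblatt76}).
As the formulas in $\Gamma_0$ are canonical, they are valid in $\F(G)$. So is $\varphi$, since
$\chi(G)=n$. Thus $\psi$ is valid in $\F(G)$, and so in $\F(K_n)$ by \eqref{ontoKn}, a
contradiction.

(ii): For each $k$, let $H_k$ be a countable disjoint union of finite graphs that have girth
greater than $k$ and unbounded chromatic numbers. By (gr1), each $\F(H_k)$ is a frame for $L$.
A non-principal ultraproduct $H$ of the $H_k$ is a forest, and so $\chi(H)=2$. By \L o\'s's theorem,
the corresponding ultraproduct of the $\F(H_k)$ is isomorphic to $\F(H)$. It is not a frame for $L$
by \eqref{ontoKn} and (gr2).
\end{proof}


\subsection{Two linear components}\label{twolinear}

Let $L$ be as in Theorem~\ref{t:lin}. We use the edges of a graph as letters. As in \S\ref{undec},
a cycle of four curves gives an automorphism of a chain, now taking each edge to an edge that
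starts where the first one ends. A further curve says that the fifth derivative of the chain is a
single point. This point must be fixed by the automorphism, and so must be a loop. We arrange the
board so that the curve identifying this point does not see the graph, and the curves that see the
graph cannot identify the point.

\subsubsection{The frames}

Let $W_\bullet$ be the chain of height $5$ over the set of all words in one letter $\bullet$.
Applying Lemma~\ref{l:ops}~(iii) five times, we reach the chain $U_0+M(\bullet)+U_0$. So
\begin{equation}\label{single}
\mbox{$(W_\bullet^\circ)^{(5)}$ has exactly one point.}
\end{equation}
Call a molecule of $W_\bullet$ \emph{free} if its word is non-empty and it is not an outer part of
another molecule. Let $\Sigma$ be countable and non-empty. A map $\lambda$ from the free molecules
to $\Sigma$ is a \emph{generic labelling} if the following holds in each shuffle used in building
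$W_\bullet$: for every non-empty word occurring among its summands and every $a\in\Sigma$, the
summands with this word and label $a$ are dense. Any assignment of labels to finitely many free
molecules extends to a generic labelling.

Given a generic $\lambda$, each lettered point and each molecule with non-empty word inherits the
label of the least free molecule containing it. Replacing $\bullet$ by these labels turns
$W_\bullet$ into a chain $W_\lambda$ of height $5$ over $\{a^k:a\in\Sigma,\ k<\omega\}$. So, up to
isomorphism, $W_\lambda$ depends only on $\Sigma$ and the label of the central molecule.

Now let $G=(V,E)$ be a countable graph. Our instances are the pairs $(\lambda,\alpha)$, where
$\lambda$ is a generic labelling by $E$, and $\alpha$ is an automorphism of the chain $W_\bullet$.
The chain of the instance is $W_\lambda$. Let $\ell$ map all letters to $\bullet$, and let
$\orb(x)$ and $\Orb(x,y)$ be the types of $x$ and of $(x,y)$ in $W_\bullet$. As these types are
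orbits under a group of order automorphisms, $\orb$ is stable, and $\Orb$ is a panel (with
$\pi_\hh=\pi_\vv$) whose profiles are determined by $\orb$. Also, $\Orb(x,y)$ determines $\orb(x)$
and $\orb(y)$, and $\orb$ determines $\ell$.

Consider the array in Table~\ref{tab:graph}, where $I$ is $0<\star<1<2<3$. In $\Match(\tgt,\src)$
we take $f=\alpha$ and $g=\id$, and in $\Match(\ell,\ell)$ we take $f=g=\id$.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c|}
\cline{2-6}
3 & \Blank(*,\orb) & \Orb & \Blank(\tp_2,\ell) & \Blank(*,\ell) & \Match(\ell,\ell)\\ \cline{2-6}
2 & \Blank(*,\tp_5) & \Blank(\orb,\tp_5) & \Wire_4 & \Match(\tgt,\src) & \Blank(\tp_2,*)\\ \cline{2-6}
1 & \Blank(*,\tp_5) & \Blank(\orb,\tp_5) & \Wire_5 & \Wire_4 & \Wire_3\\ \cline{2-6}
0 & \Blank(*,*) & \Blank(\orb,*) & \Blank(\tp_5,*) & \Blank(\tp_5,*) & \Blank(\tp_5,*)\\ \cline{2-6}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{0} & \multicolumn{1}{c}{\star} & \multicolumn{1}{c}{1} &
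\multicolumn{1}{c}{2} & \multicolumn{1}{c}{3}
\end{array}
\]
\caption{The board for a graph.}\label{tab:graph}
\end{table}

This is a board. For $j=3$, the first panel determines $\orb(y)$, the next three determine
$\ell(y)$, and the row profiles of the last three are determined by $\ell(y)$. For $i=\star$, all
panels determine $\orb(x)$, which in turn determines their column profiles. The remaining cases of
(b1) and (b2) are checked as for Table~\ref{tab:tiling}. We let $\F(G)$ be the frame of this board.

\begin{lemma}\label{l:isscheme}
There is a scheme that defines $\F(G)$ for all countable $G$, and it satisfies {\rm (gr3)}.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:board}, we may compute $\F(G)$ from the instances $(\lambda,\id)$ alone.
Let $\bar x$ lie in a $k$-piece $P$. For each entry $x$ of $\bar x$, list in decreasing order the
molecules with non-empty word that contain $x$ and are contained in $P$. By
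Lemma~\ref{l:types} and induction, $\tp_k(\bar x)$ in $W_\lambda$ carries exactly the same
information as $\tp_k(\bar x)$ in $W_\bullet$ together with the labels of the listed molecules.

So we can identify $\tau_\hh(z)$ with a pair $(\sigma(z),\bar a)$. Here $\sigma(z)$ is the value
obtained when all edges and vertices are replaced by $\bullet$, and $\bar a$ consists of the labels
of a list of free molecules that depends only on $z$. (In position $(2,2)$ the list has at most
one member, and we apply $\src$ or $\tgt$ to its label.) The length of the list depends only on
$\sigma(z)$, and there are finitely many shapes $\sigma(z)$ by Lemma~\ref{l:types}.

Fix cells $z$ and $z'$. As labels of finitely many free molecules can be chosen at will, the
statement `$\tau_\hh(z)=(\sigma(z),\bar a)$ and $\tau_\hh(z')=(\sigma(z'),\bar a')$ for some generic
$\lambda$' is expressed by a positive existential formula, with one quantified edge for each
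molecule in the two lists. This formula does not depend on $G$, and only finitely many such
formulas arise. We let $\rho^\hh_{\sigma\sigma'}$ be their disjunction over all $z\Rh z'$ of shapes
$\sigma$ and $\sigma'$. The formulas $\rho^\vv_{\sigma\sigma'}$ and $\delta_\sigma$ are obtained in
the same way.

For (gr3), let $f:G\to H$ be onto on edges, and let $\lambda$ be generic for $G$. Then
$f\circ\lambda$ is generic for $H$. For $i=\hh,\vv$, the map $\tau_i$ of $(\lambda,\id)$ followed by
the induced map is the map $\tau_i$ of $(f\circ\lambda,\id)$. Both maps $\tau_i$ are surjective
p-morphisms with respect to $R_i$. Hence so is the induced map.
\end{proof}

\begin{lemma}\label{l:lingood}
Condition {\rm (gr1)} holds.
\end{lemma}

\begin{proof}
Let $\varphi\in L$ have $m$ subformulas, let $G$ be countable with $\chi(G)>2^m$, and let $\M$ be a
model on $\F(G)$. For $u\in V$, let $\kappa(u)$ be the set of subformulas of $\varphi$ true at the
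point $(2,2,(=,u))$. As $\kappa$ is not a proper colouring, there is an edge $e$ with
$\kappa(\src(e))=\kappa(\tgt(e))$. Take a generic $\lambda$ that labels the central molecule by $e$.

Both $\kappa\circ\tgt\circ\lambda$ and $\kappa\circ\src\circ\lambda$ are generic labellings by
$\kappa[V]$, and they agree on the central molecule. So the chains they define are isomorphic. In
other words, there is an automorphism $\alpha$ of $W_\bullet$ such that, in $W_\lambda$,
\[
\kappa(\tgt(x))=\kappa\bigl(\src(\alpha(x))\bigr)\qquad\mbox{for all lettered $x$.}
\]
In the instance $(\lambda,\alpha)$, the maps $\tau_\hh$ and $\tau_\vv$ can differ only at cells
$((2,x),(2,\alpha(x)))$ with lettered $x$. By the choice of $\alpha$, their values there satisfy the
same subformulas of $\varphi$. As $\varphi$ is valid in $\Pf$ by \eqref{countable}, it is true
everywhere in $\M$ by Lemmas~\ref{l:board} and \ref{l:split}.
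\end{proof}

\subsubsection{The formulas}

\begin{lemma}\label{l:linbad}
$\F(K_n)$ is not a frame for $\Klin\mprod\Klin$, for any $n\geq 2$.
\end{lemma}

\begin{proof}
Let $K_n=(V,E)$. We use tuples $d_{11}$, $d_{12}$, $d_{21}$, $d_{31}$ with colours $E\cup\{\#\}$,
$d_{22}$ with colours $V\cup\{\#\}$, $d_{33}$ with colours $\{\bullet,\#\}$, and $d_\star$ with
colours $\{0,\dots,5,\#\}$. Let $\vartheta_n$ be the conjunction of $\curvef(d)$, for each of these
tuples $d$, and of
\begin{align}
\label{g1}
& \rulerf(d_{11})\land\domf(d_{11},\id,d_{12})\land\ranf(d_{11},\id,d_{21})\land\ranf(d_{11},\id,d_{31}),\\
\label{g2}
& \domf(d_{21},\tgt,d_{22})\land\ranf(d_{12},\src,d_{22}),\\
\label{g3}
& \domf(d_{31},\ell,d_{33})\land\ranf(d_\star,\ell,d_{33}),\\
\label{g4}
& \rulerf(d_\star)\land\bigwedge_{k<5}\derf(d_\star,\{k,\dots,5\},\{k+1,\dots,5\}),\\
\label{g5}
& \Dh\Dv d_\star^5\land\Bh\Bv\neg(q^5\land\beforef\land\Dh d_\star^5).
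\end{align}
The two $\rulerf$ formulas use disjoint sets of auxiliary variables, and those in \eqref{g5}
belong to $d_\star$.

Suppose that $\vartheta_n$ holds in the setting of \S\ref{formulas}, and let $X=\Ch(d_{11})$. We
apply Lemmas~\ref{l:link} and \ref{l:ruler}. By \eqref{g4} and \eqref{g5}, $\Ch(d_\star)^{(5)}$ has
exactly one point. By \eqref{g1} and \eqref{g3}, $X$ and $\Ch(d_\star)$ are isomorphic as orders, so
$X^{(5)}=\{x\}$ for some $x$. By \eqref{g1} and \eqref{g2}, there is an isomorphism from $(X,\tgt)$
to $(X,\src)$. It must fix $x$. So $\tgt(x)=\src(x)$, which is impossible as $E$ is irreflexive.
Thus, $\neg\vartheta_n\in\Klin\mprod\Klin$.

Next, we satisfy $\vartheta_n$ in $\F(K_n)$. Fix an instance $(\lambda,\id)$. For lettered $x$,
let $\gamma(x)$ be the largest $k\leq 5$ with $x\in(W_\bullet^\circ)^{(k)}$, and let $\gamma(x)=\#$
otherwise. We interpret all variables except those in $d_{22}$ on $\Pf$:
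\begin{itemize}
\item For each wire, $d_{ij}^c$ is true at the cells $((i,x),(j,x))$ with $\col(x)=c$.
\item $d_{33}^c$ is true at the cells $((3,x),(3,x))$ with $\ell(x)=c$.
\item $d_\star^c$ is true at the cells $((\star,x),(3,x))$ with $\gamma(x)=c$.
\item The variable $q^c$ of $d_{11}$ is true throughout the columns $(1,x)$ with $\col(x)=c$, and
that of $d_\star$ throughout the columns $(\star,x)$ with $\gamma(x)=c$.
\end{itemize}
As in the proof of Lemma~\ref{l:complete}, and by \eqref{single}, all conjuncts of $\vartheta_n$ not
involving $d_{22}$ are true at any cell in position $(0,0)$. Table~\ref{tab:graph} shows that the
truth of these variables at $z$ depends only on $\tau_\hh(z)$. So we obtain a model $\M$ on
$\F(K_n)$, and we let $d_{22}^c$ be true in it just at $(2,2,(=,c))$. We show that $\vartheta_n$ is
true at the unique point $a_0$ in position $(0,0)$.

The points in position $(2,2)$ are reflexive and agree on all variables outside $d_{22}$. They also
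have the same successors in other positions, as the row profile in position $(3,2)$ and the column
profile in position $(2,3)$ are constant. So, by induction, they agree on all formulas not involving
$d_{22}$. As $\tau_\hh$ and $\tau_\vv$ coincide in all other positions, Lemma~\ref{l:split} shows
that the conjuncts not involving $d_{22}$ are true at $a_0$.

For $\curvef(d_{22})$, suppose that $\Dh d_{22}^c\land\Dv d_{22}^{c'}$ is true at some point. This
point is in position $(2,2)$. By the proof of Lemma~\ref{l:panels}~(iii), its last coordinate is
$(<,c)$ or $(=,c)$, and it is also $(>,c')$ or $(=,c')$. So $c=c'$.

For the first conjunct of \eqref{g2}, note that each $\Rh$-successor of $a_0$ is $\tau_\vv(z)$ for
a cell $z$ with $j=0$. Its $\Rv$-successors are the $\tau_\vv$-values of the cells above $z$. If $z$
is in a column $(2,x)$, then $d_{21}^c$ is true at one of these iff $c=\col(x)$, and $d_{22}^c$ is
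true at one of them iff $c=\tgt(x)$. In other columns, none of these variables is true. The second
conjunct is symmetric, using $\tau_\hh$.
\end{proof}

Theorem~\ref{t:lin} now follows from Lemmas~\ref{l:criterion}--\ref{l:linbad}.


\subsection{One linear component}\label{onelinear}

Let $L$ and $\Tf$ be as in Theorem~\ref{t:tree}. Curves are no longer available. Instead, two rows
carry the two ends of an edge from one column to the next. In some column they have to carry the
same vertex, and the previous column does not show that this is about to happen.

\subsubsection{The frames}

Given a graph $G=(V,E)$, the points of $\F(G)$ form three levels. Below, $w$ ranges over $V$ and
$e$ over $E$. Level $2$ consists of the points in the diagrams
\[
o_w\to a_w\to b_w\to t\qquad\mbox{and}\qquad o\to r\to s\to t.
\]
On this level, $\Rh$ is the reflexive and transitive closure of $\to$. We call $o$, $t$ and all the
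$o_w$ \emph{idle\/}. The points of levels $1$ and $0$, and their \emph{children\/}, are given in
Table~\ref{tab:tree}. The relation $\Rh$ is universal on each of these two levels, and does not
connect different levels. The relation $\Rv$ is the transitive closure of the child relation if
$\Tf$ is strict, and its reflexive and transitive closure otherwise.

\begin{table}[ht]
\[
\begin{array}{|l|l|}
\hline
\mbox{level 1} & \mbox{children: all idle points, and}\\ \hline
I & \mbox{nothing else}\\
A_w & a_w\\
B_w & b_w\\
A_e & a_{\src(e)},\ a_{\tgt(e)}\\
B_e & b_{\src(e)},\ b_{\tgt(e)}\\
R & r\\
S & s\\ \hline
\end{array}
\qquad
\begin{array}{|l|l|}
\hline
\mbox{level 0} & \mbox{children}\\ \hline
J & I\\
P_e & I,\ A_e,\ \mbox{all }A_w\\
N_e & I,\ B_e,\ \mbox{all }B_w,\ R\\
Y & I,\ \mbox{all }B_w\\
Z & I,\ S\\ \hline
\end{array}
\]
\caption{The child relation of $\F(G)$.}\label{tab:tree}
\end{table}

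This is visibly given by a scheme. A homomorphism that is onto on edges is also onto on vertices.
So the induced map is surjective, and takes the children and the $\Rh$-successors of any point onto
those of its image. Thus, (gr3) holds.

\begin{lemma}\label{l:treegood}
Condition {\rm (gr1)} holds.
\end{lemma}

\begin{proof}
Let $\varphi\in L$ have $m$ subformulas, let $G$ be countable with $\chi(G)>2^m$, and let $\M$ be a
model on $\F(G)$. There is an edge $e^*=(u,v)$ such that $b_u$ and $b_v$ satisfy the same
subformulas of $\varphi$. We define \emph{episodes\/}, and the \emph{scripts} of each episode:
\[
\begin{array}{l|l}
\mbox{episode} & \mbox{scripts}\\ \hline
(P_e,N_e,Z) & (I,I,I),\ \mbox{all }(A_w,B_w,I),\ (A_e,B_e,I),\ (I,R,S)\\
(P_{e^*},Y,J) & (I,I,I),\ \mbox{all }(A_w,B_w,I),\ (A_{e^*},B_u,I)
\end{array}
\]
We call $(A_{e^*},B_u,I)$ the \emph{exceptional} script. At each of the three places, the entries
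of the scripts are exactly the children of the entry of the episode.

We define $\tau_\hh$ on $(\omega,\leq)\mprod\Tf$ by assigning an $\omega$-sequence of points to each
node of $\Tf$.
\begin{itemize}
\item
The root gets a concatenation of episodes in which each episode occurs infinitely often.
\item
Each child of the root gets a sequence obtained by replacing every episode by one of its scripts,
in such a way that every point of level $1$ occurs infinitely often. We choose these sequences so
that, at each occurrence of an episode, each of its scripts is used by some child.
\item
Let $y$ be a child of the root. Its children get the following countably many sequences:
$t^\omega$; the sequence $o_w^k\,a_w\,b_w\,t^\omega$ whenever $a_w$ is a child of $\tau_\hh(k,y)$;
and the sequence $o^k\,r\,s\,t^\omega$ whenever $\tau_\hh(k,y)=R$.
\end{itemize}
Then $\tau_\hh$ is a surjective p-morphism with respect to $\Rh$.

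Let $y$ be a child of the root, and consider the values of $\tau_\hh$ at the children of $y$ in
column $k$. All idle points occur, since $R$ and each $A_w$ occur later in row $y$. The points $a_w$
and $r$ occur iff they are children of $\tau_\hh(k,y)$. The point $b_w$ (or $s$) occurs iff $k>0$
and $a_w$ (or $r$) is a child of $\tau_\hh(k-1,y)$. By inspecting the scripts, we see that these
values are exactly the children of $\tau_\hh(k,y)$, with one exception: in the middle of an
exceptional script, $b_v$ occurs in addition to the children of $B_u$.

Let $\tau_\vv$ be the same as $\tau_\hh$, except that these occurrences of $b_v$ are replaced by
$b_u$. Then, in each column, $\tau_\vv$ maps the children of every node onto the children of its
value. So it is a p-morphism with respect to $\Rv$, and it is still surjective. By the choice of
$e^*$ and Lemma~\ref{l:split}, $\varphi$ is true everywhere in $\M$.
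\end{proof}

\subsubsection{The formulas}

\begin{lemma}\label{l:treebad}
$\F(K_n)$ is not a frame for $\Klin\mprod\K$, for any $n\geq 2$.
\end{lemma}

\begin{proof}
We use variables $\mathsf a,\mathsf b,\mathsf r,\mathsf s,\mathsf l$, and $\mathsf p_w$ for each
vertex $w$ of $K_n$. We write $\blacklozenge$ for $\Dv\Dv$ and $\blacksquare$ for $\Bv\Bv$, and let
\begin{align*}
\mergef:\qquad & \blacklozenge\mathsf b\land\neg\blacklozenge\mathsf r,\\
\nextf(p,q):\qquad & \blacksquare\Bh\Bigl(\bigl(p\to\Dh q\land\Bh(\Dh q\to p\lor q)\bigr)
 \land(q\to\neg\Dh p)\Bigr).
\end{align*}
Let $\eta_n$ be the conjunction of
\begin{align}
\label{h1}
& \Dh\mergef\land\blacksquare(\Dh\mathsf b\to\Dh\mathsf a)\land
  \nextf(\mathsf a,\mathsf b)\land\nextf(\mathsf r,\mathsf s),\\
\label{h2}
& \Bh(\blacklozenge\mathsf b\to\neg\blacklozenge\mathsf a\land\neg\blacklozenge\mathsf s),\\
\label{h3}
& \Bh\Bigl(\blacklozenge\mathsf a\to\bigvee_w\Dv\bigl[\Bh\mathsf l\land
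  \Dv\bigl(\mathsf a\land\Bh(\mathsf b\to\mathsf p_w)\bigr)\land
  \Dv\bigl(\mathsf a\land\Bh(\mathsf b\to\neg\mathsf p_w)\bigr)\bigr]\Bigr),\\
\label{h4}
& \Bh\Bigl(\mergef\to\bigwedge_w\Bv\neg\bigl[\mathsf l\land\Dv(\mathsf b\land\mathsf p_w)\land
  \Dv(\mathsf b\land\neg\mathsf p_w)\bigr]\Bigr).
\end{align}
In $\F(K_n)$, let $\mathsf a$ be true at the points $a_w$, $\mathsf b$ at the points $b_w$,
$\mathsf r$ at $r$, $\mathsf s$ at $s$, $\mathsf l$ on level $1$, and $\mathsf p_w$ just at $b_w$.
On level $0$, $\mergef$ is true just at $Y$, $\blacklozenge\mathsf a$ just at the $P_e$,
$\blacklozenge\mathsf b$ just at $Y$ and the $N_e$, and $\blacklozenge\mathsf s$ just at $Z$.
All grandchildren of $J$ are idle. At $P_e$, the consequent in \eqref{h3} is witnessed by $A_e$ and
$w=\src(e)$, since $\src(e)\neq\tgt(e)$. No child of $Y$ has two children of the form $b_w$.
So $\eta_n$ is true at $J$.

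Now suppose that $\eta_n$ is true at $(x_0,y_0)$ in a model on a product frame whose first component
is a total preorder with least element $x_0$. Call a row a \emph{leaf} if it is accessible from
$y_0$ in two steps. By \eqref{h1}, $\mergef$ is true at some $(x^*,y_0)$. So some leaf $y$ has
$\mathsf b$ in column $x^*$. By \eqref{h1} again, $y$ has $\mathsf a$ in some column $x<x^*$, and
it has $\mathsf a\lor\mathsf b$ throughout the interval $[x,x^*]$. We claim that
\begin{equation}\label{allmerge}
\mbox{if $x'\in[x,x^*]$ and some leaf has $\mathsf b$ in $x'$, then $\mergef$ is true at $(x',y_0)$.}
\end{equation}
Indeed, by \eqref{h2}, no leaf has $\mathsf a$ in $x'$. So $y$ has $\mathsf b$ in $x'$, and then
throughout $[x',x^*]$ by $\nextf(\mathsf a,\mathsf b)$. By \eqref{h2}, no leaf has $\mathsf s$ in
this interval. So, by $\nextf(\mathsf r,\mathsf s)$, a leaf with $\mathsf r$ in $x'$ would have
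$\mathsf s$ beyond $x^*$, and hence $\mathsf r$ in $x^*$. This contradicts the choice of $x^*$,
proving \eqref{allmerge}.

By \eqref{h3}, there are a vertex $w$, a successor $y'$ of $y_0$, and successors $y_1,y_2$ of $y'$
with the following properties. Both $y_1$ and $y_2$ have $\mathsf a$ in column $x$. From column $x$
on, $y'$ has $\mathsf l$, $y_1$ has $\mathsf b\to\mathsf p_w$, and $y_2$ has
$\mathsf b\to\neg\mathsf p_w$. By $\nextf(\mathsf a,\mathsf b)$, each $y_i$ has $\mathsf b$ in some
column $x_i\geq x$. Let $x'$ be a least one among $x_1$, $x_2$ and $x^*$. Then some leaf has
$\mathsf b$ in $x'$, and so no leaf has $\mathsf a$ there. As $x\leq x'\leq x_i$, both $y_1$ and
$y_2$ have $\mathsf b$ in $x'$ by $\nextf(\mathsf a,\mathsf b)$. But $\mergef$ is true at
$(x',y_0)$ by \eqref{allmerge}, contradicting \eqref{h4}. Thus, $\neg\eta_n\in\Klin\mprod\K$.
\end{proof}

Theorem~\ref{t:tree} now follows from Lemmas~\ref{l:criterion}, \ref{l:treegood} and
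\ref{l:treebad}.


\section{Discussion}

We have proved that $\Klin\mprod\Klin$, $\Slin\mprod\Slin$ and all logics between them have an
undecidable finite frame problem, no finite axiomatisation, no canonical axiomatisation, and a
non-elementary class of frames. The last two properties are shared by the decidable logic
$\Klin\mprod\K$. We close with some questions that our proofs do not answer.
\begin{enumerate}
\item
The logics considered in \cite{km12,hkkm20} cannot be axiomatised using finitely many propositional
variables. Is the same true of $\Klin\mprod\Klin$ and $\Slin\mprod\Slin$? The bound in
Lemma~\ref{l:lingood} depends on the number of subformulas, and not just on the number of variables.

\item
Our boards rely on the modalities looking in one direction only: a match must not see the wires to
its left or below it. What happens when the converse modalities are added, as in Venema's compass
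logic \cite{Venema90,mr99}?

\item
Theorem~\ref{t:tree} uses a tree of depth two, while the non-finite axiomatisability proof of
\cite{km12} only needs depth one. Is there a canonical axiomatisation for the logic of products of
linear orders with trees of depth one?

\item
The logic $\Klin\mprod\Diff$ has one component from this paper and one from \cite{hkkm20}. Does it
have a canonical axiomatisation? Is its finite frame problem decidable? The latter question can also
be asked about $\Klin\mprod\Kf$.
\end{enumerate}


\begin{thebibliography}{99}

\bibitem{Berger66}
R.~Berger. The undecidability of the domino problem.
\emph{Memoirs of the American Mathematical Society}, 66, 1966.

\bibitem{Blackburnetal01}
P.~Blackburn, M.~de Rijke and Y.~Venema. \emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem{dBE51}
N.~G.~de Bruijn and P.~Erd\H{o}s. A colour problem for infinite graphs and a problem in the theory
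of relations. \emph{Indagationes Mathematicae}, 13:369--373, 1951.

\bibitem{BulianH13}
J.~Bulian and I.~Hodkinson. Bare canonicity of representable cylindric and polyadic algebras.
\emph{Annals of Pure and Applied Logic}, 164:884--906, 2013.

\bibitem{Erdos59}
P.~Erd\H{o}s. Graph theory and probability. \emph{Canadian Journal of Mathematics}, 11:34--38, 1959.

\bibitem{gkwz03}
D.~Gabbay, A.~Kurucz, F.~Wolter and M.~Zakharyaschev.
\emph{Many-Dimensional Modal Logics: Theory and Applications}. Elsevier, 2003.

\bibitem{GS98}
D.~Gabbay and V.~Shehtman. Products of modal logics, part 1.
\emph{Logic Journal of the IGPL}, 6:73--146, 1998.

\bibitem{gkwz05}
D.~Gabelaia, A.~Kurucz, F.~Wolter and M.~Zakharyaschev. Products of `transitive' modal logics.
\emph{Journal of Symbolic Logic}, 70:993--1021, 2005.

\bibitem{Goldblatt76}
R.~Goldblatt. Metamathematics of modal logic, parts I and II.
\emph{Reports on Mathematical Logic}, 6 and 7, 1976.

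\bibitem{goldblatt89}
R.~Goldblatt. Varieties of complex algebras. \emph{Annals of Pure and Applied Logic}, 44:173--242, 1989.

\bibitem{gh07}
R.~Goldblatt and I.~Hodkinson. The McKinsey--Lemmon logic is barely canonical.
\emph{Australasian Journal of Logic}, 5:1--19, 2007.

\bibitem{hkkm20}
C.~Hampson, S.~Kikot, A.~Kurucz and S.~Marcelino. Non-finitely axiomatisable modal product logics
with infinite canonical axiomatisations. \emph{Annals of Pure and Applied Logic}, 171:102786, 2020.
arXiv:1905.09536.

\bibitem{hh01}
R.~Hirsch and I.~Hodkinson. Representability is not decidable for finite relation algebras.
\emph{Transactions of the American Mathematical Society}, 353:1403--1425, 2001.

\bibitem{hh09}
R.~Hirsch and I.~Hodkinson. Strongly representable atom structures of cylindric algebras.
\emph{Journal of Symbolic Logic}, 74:811--828, 2009.

\bibitem{hhk02}
R.~Hirsch, I.~Hodkinson and A.~Kurucz. On modal logics between $\K\mprod\K\mprod\K$ and
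$\Sfive\mprod\Sfive\mprod\Sfive$. \emph{Journal of Symbolic Logic}, 67:221--234, 2002.

\bibitem{hv05}
I.~Hodkinson and Y.~Venema. Canonical varieties with no canonical axiomatisation.
\emph{Transactions of the American Mathematical Society}, 357:4579--4605, 2005.

\bibitem{Hughes90}
G.~E.~Hughes. Every world can see a reflexive world. \emph{Studia Logica}, 49:175--181, 1990.

\bibitem{Kikot15}
S.~Kikot. A dichotomy for some elementarily generated modal logics.
\emph{Studia Logica}, 103:1063--1093, 2015.

\bibitem{Kurucz10}
A.~Kurucz. On the complexity of modal axiomatisations over many-dimensional structures.
In \emph{Advances in Modal Logic, Volume 8}. College Publications, 2010.

\bibitem{km12}
A.~Kurucz and S.~Marcelino. Non-finitely axiomatisable two-dimensional modal logics.
\emph{Journal of Symbolic Logic}, 77:970--986, 2012.

\bibitem{km12b}
A.~Kurucz and S.~Marcelino. Finite frames for $\Klin\mprod\Sfive$ are decidable.
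In \emph{Advances in Modal Logic, Volume 9}. College Publications, 2012.

\bibitem{mr99}
M.~Marx and M.~Reynolds. Undecidability of compass logic.
\emph{Journal of Logic and Computation}, 9:897--914, 1999.

\bibitem{rz01}
M.~Reynolds and M.~Zakharyaschev. On the products of linear modal logics.
\emph{Journal of Logic and Computation}, 11:909--931, 2001.

\bibitem{Rosenstein82}
J.~G.~Rosenstein. \emph{Linear Orderings}. Academic Press, 1982.

\bibitem{Segerberg73}
K.~Segerberg. Two-dimensional modal logic. \emph{Journal of Philosophical Logic}, 2:77--96, 1973.

\bibitem{Shehtman78}
V.~Shehtman. Two-dimensional modal logics.
\emph{Mathematical Notes of the USSR Academy of Sciences}, 23:417--424, 1978.

\bibitem{Spaan93}
E.~Spaan. \emph{Complexity of Modal Logics}. PhD thesis, University of Amsterdam, 1993.

\bibitem{Venema90}
Y.~Venema. Expressiveness and completeness of an interval tense logic.
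\emph{Notre Dame Journal of Formal Logic}, 31:529--547, 1990.

\end{thebibliography}

\end{document}
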